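\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\caA}{\mathcal A}
\newcommand{\caB}{\mathcal B}
\newcommand{\caC}{\mathcal C}
\newcommand{\caD}{\mathcal D}
\newcommand{\caE}{\mathcal E}
\newcommand{\caF}{\mathcal F}
\newcommand{\caG}{\mathcal G}
\newcommand{\caK}{\mathcal K}
\newcommand{\caM}{\mathcal M}
\newcommand{\caO}{\mathcal O}
\newcommand{\caQ}{\mathcal Q}
\newcommand{\caR}{\mathcal R}
\newcommand{\caT}{\mathcal T}
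\newcommand{\caU}{\mathcal U}
\newcommand{\caV}{\mathcal V}
\newcommand{\caW}{\mathcal W}
\newcommand{\caZ}{\mathcal Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\piCB}{\Pi:\caC\rightarrow\caB}
\newcommand{\OM}{\Omega_{\caM}}
\newcommand{\Olog}{\Omega_{\caB}(\log\caD)}

\newtheorem{thrm}{Theorem}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{corollary}[thrm]{Corollary}
\newtheorem{defn}[thrm]{Definition}
\newtheorem*{thrm*}{Theorem}

\begin{document}

\title{Infinitesimal deformations of reduced curves\footnote{2020 {\em Mathematics Subject Classification.} Primary 14H15, 32G15; Secondary 14H20, 32S30, 13C40.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The moduli cotangent sheaf is described by quadratic differentials for families of reduced curves with arbitrary singularities over an arbitrary base. A vanishing residue sheaf is defined by contour integrals against vector fields. Its direct image is always a quotient of the moduli cotangent sheaf, and the kernel is determined. The two sheaves coincide on the Kuranishi space of every curve with smoothable unobstructed singularities. This extends Wolpert's theorem for nodes, and neither hypothesis can be omitted. On such a Kuranishi space, the quadratic differentials without residue conditions give the log-cotangent sheaf exactly when the general singular fibers are nodal. A depth criterion is given for local freeness. As applications, the discriminant is shown to be a free divisor for every reduced curve singularity in the linkage class of a complete intersection, and a smoothable curve singularity is constructed with smooth versal base and a discriminant that is not free.
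\end{abstract}

\section{Introduction.}

The cusp $w^2=z^3$ has normalization $z=u^2$, $w=u^3$, and the square of its dualizing sheaf is generated by $du^2/u^4$. A section $\phi$ has polar part $(a_4u^{-4}+a_2u^{-2}+a_1u^{-1})du^2$. The vector fields of the cusp are the series in $u^k\partial/\partial u$, $k\ge1$. Contracting $\phi$ with a vector field gives a $1$-form, and the residues of all these forms vanish exactly when $a_4=a_2=0$. For the node $zw=0$ the same test gives a single condition, the vanishing of the common coefficient of $dz^2/z^2$ and $dw^2/w^2$.

Wolpert \cite{Wol} uses the condition at a node to describe moduli cotangents. He considers families $\piCB$ of nodal stable curves which near each node are a product of $zw=t$ with a manifold. The sections of the square of the relative dualizing sheaf $\omega$ with zero residue at the nodes form a sheaf $\caV$. His main theorem is that $\caV$ is natural and that $\Pi_*\caV$ is the moduli cotangent sheaf. He also shows that $\Pi_*\omega^2$ is locally free and is the log-cotangent sheaf for the divisor of singular curves. Our purpose is to find the exact range of these three statements among all reduced curves.

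We allow any reduced singularities, Gorenstein or not, and any complex space as base. Marked points serve to remove infinitesimal automorphisms. Let $\caQ$ be the sheaf of families of holomorphic quadratic differentials on the smooth parts of the fibers, with at most simple poles at marked points and with no condition at the singularities. We define $\caV\subset\caQ$ by the above residue test, applied to the vector fields on every infinitesimal thickening of a fiber. For Wolpert's families this is his sheaf. Write $\OM$ for the moduli cotangent sheaf on $\caB$. The Tjurina number of a singularity is the dimension of its space $T^1$ of first order deformations. We call a singularity {\em unobstructed} if the base of its semiuniversal deformation is smooth; this is weaker than the vanishing of $T^2$. The main result is the following (Theorem \ref{main} and Corollary \ref{maincor}).

\begin{thrm*}
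For every family of pointed reduced curves the sheaf $\caV$ is coherent, $R^1\Pi_*\caV=0$, and there is a natural exact sequence
\[
0\longrightarrow\caK\longrightarrow\OM\stackrel{\Phi}{\longrightarrow}\Pi_*\caV\longrightarrow0 .
\]
Suppose that $\caB$ is reduced. Then $\caK$ contains the torsion of $\OM$, and its rank on each component of $\caB$ is the total Tjurina number of the general fiber. If the smooth fibers are dense, then $\Pi_*\caV$ is $\OM$ modulo torsion. If in addition the singularities are unobstructed, then $\Phi$ is an isomorphism.
\end{thrm*}

The kernel cannot be removed. In Section \ref{appl} we find that $\caK\neq0$ on the Kuranishi space of an unobstructed curve that is not smoothable, and also on that of a smoothable curve that is obstructed.

Call a Kuranishi family {\em regular} if its base and its general fiber are smooth. These are the Kuranishi families of curves with smoothable unobstructed singularities. Let $\caD\subset\caB$ be the locus of singular fibers. The other two statements have the following range (Theorems \ref{logthm} and \ref{free}).

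\begin{thrm*}
For a regular family, $\caD$ is a hypersurface and
\[
\Omega_{\caB}=\Pi_*\caV\ \subset\ \Olog\ \subset\ \Pi_*\caQ .
\]
The last inclusion is an equality if and only if the nodes are dense among the singular points of fibers, if and only if $\caV$ is defined by the residues at nodes alone. The sheaf $\Pi_*\caQ$ is locally free if and only if $\caQ$ everywhere has depth at least $\dim\caB$. The depth condition holds if each singularity is Gorenstein or is in the linkage class of a complete intersection.
\end{thrm*}

Each criterion can fail. The nodes are not dense for a cone of $14$ lines in $\CC^{11}$. The failure of the depth condition bears on Saito's free divisors \cite{Sai}, the reduced hypersurfaces with locally free log-cotangent sheaf. The discriminant in the semiuniversal deformation of a curve singularity is known to be free for complete intersections (Saito, Looijenga \cite{Loo}), for curves in $\CC^3$ and Gorenstein curves in $\CC^4$ (van Straten \cite{vS}), and for smoothable unobstructed Gorenstein curves in the setting of Buchweitz, Ebeling and Graf von Bothmer \cite{BEB}. The last authors give a general criterion for freeness and remark that its reach is not clear. We obtain the following (Corollary \ref{liccifree} and Theorem \ref{notfree}).

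\begin{thrm*}
The discriminant of a reduced curve singularity in the linkage class of a complete intersection is a free divisor. There is a cone of $54$ lines in $\CC^7$ which is smoothable, has smooth semiuniversal base and nodal general singular fibers, and whose discriminant is not a free divisor.
\end{thrm*}

The first statement contains both results of van Straten. We know of no earlier example as in the second.

The arguments build on earlier work. For nodal stable curves the identity $\OM=\Pi_*(\Omega_{\caC/\caB}\otimes\omega)$ and its comparison with $\Pi_*\omega^2$ go back to Deligne--Mumford \cite{DM} and Harris--Mumford \cite{HM}; Wolpert's analytic proof uses the work of Hubbard--Koch \cite{HK}. The extension of this identity to reduced curves, Lemma \ref{duality}, is a formal consequence of duality and is not claimed as new. The residue test is modeled on Rosenlicht's description of $\omega$. Relating freeness of a discriminant to a depth on the total space is the method of \cite{vS,BEB}, where the sheaf is that of vertical vector fields. The linkage techniques are those of Peskine--Szpiro, Buchweitz, Huneke and Ulrich \cite{PS,Buc,BU,Hun,HU}. Cones of lines were studied by Pinkham \cite{Pin}, Greuel \cite{Gre} and Stevens \cite{St89,St25}, to whom their smoothability theory is due.

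In Section \ref{local} we define $\caV$ and prove coherence. The main theorem is proved in Section \ref{cot}. Sections \ref{logsec} and \ref{link} treat the log-cotangent sheaf and local freeness. Section \ref{appl} contains the examples.

\section{The local geometry of a family of reduced curves.}\label{local}

A {\em pointed curve} is a compact connected reduced complex curve with $n\ge0$ distinct smooth marked points, such that no nonzero vector field vanishes at all marked points. Here vector fields are derivations of the structure sheaf. The condition is always met by marking enough points. Every reduced curve singularity is the only singular point of some pointed curve: take one $\PP^1$ for each branch and glue along the conductor.

A {\em family} is a proper flat map $\piCB$ of complex spaces with $n$ sections, whose fibers $\caC_b$ are pointed curves. The base may be singular or nonreduced. Write $\Sigma$ for the union of the sections, $\caZ\subset\caC$ for the set of singular points of fibers, $\caD=\Pi(\caZ)$, and $j:\caU=\caC-\caZ\rightarrow\caC$ for the inclusion. The set $\caZ$ is analytic and finite over $\caB$. We use four standard facts.

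\begin{enumerate}
\item[(F1)] Pointed curves form a Deligne--Mumford stack $\caM$; see Hall's appendix to \cite{Smy}. An analytic open set in an \'etale chart carries a {\em Kuranishi family}, a family that is a universal deformation of each fiber. Every family is locally the pullback of a Kuranishi family over some $\caB'$ by a map $f$ \cite{Gra}. The sheaves $f^*\Omega_{\caB'}$ patch to the {\em moduli cotangent sheaf} $\OM$ on $\caB$. For a Kuranishi family $\OM=\Omega_{\caB}$.
\item[(F2)] Near the singular points of a fiber, a Kuranishi family is the pullback of the semiuniversal deformations of these points by a smooth map to the product of their bases. Indeed on a reduced curve the local-to-global obstruction groups vanish, namely $H^2$ of the tangent sheaf and $H^1$ of the sheaf $T^1$.
\item[(F3)] The relative dualizing sheaf $\omega$ is coherent, is flat over $\caB$ and restricts to $\Omega_{\caU/\caB}$ on $\caU$. The sheaf and its trace $R^1\Pi_*\omega\rightarrow\caO_{\caB}$ commute with base change \cite{Con}.
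\item[(F4)] At $x\in\caZ$ there is a function germ $h$ which vanishes on $\caZ$ and is a nonzerodivisor on the fiber. By flatness $h$ is a nonzerodivisor on $\Pi^*M$ and on $\omega\otimes\Pi^*M$ for every coherent sheaf $M$ on $\caB$. So these sheaves have no nonzero sections supported on $\caZ$.
\end{enumerate}

Define the sheaf of quadratic differentials
\[
\caQ\,=\,j_*\big(\Omega_{\caU/\caB}^{\otimes2}(\Sigma)\big).
\]
Essential singularities along $\caZ$ are permitted. Let $x\in\caZ$, let $A$ be a finite dimensional local $\CC$-algebra and let $\Spec A\rightarrow\caB$ be a map with image $\Pi(x)$. Write $\caC_A$ for the pulled back family. Each punctured branch of $\caC_A$ at $x$ is the product of a punctured disc and $\Spec A$. A holomorphic relative $1$-form $\eta$ on the punctured germ therefore has a period in $A$ on each branch, and we set
\[
\res_x\eta\,=\,\frac1{2\pi i}\sum_{\mathrm{branches}}\oint\eta\ \in A .
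\]

\begin{defn}
The vanishing residue sheaf $\caV\subset\caQ$ consists of the sections $\phi$ such that $\res_x(v\phi)=0$ for all $x\in\caZ$ in the domain of $\phi$, all $\Spec A\rightarrow\caB$ as above and all $v\in\Der_A(\caO_{\caC_A,x})$. Here $v\phi$ is the contraction of $v$ with the pullback of $\phi$.
\end{defn}

The definition is natural: a base change pulls sections of $\caV$ back to sections of the vanishing residue sheaf of the new family. Put
\[
\caF\,=\,\Omega_{\caC/\caB}(\Sigma)\otimes\omega .
\]
Restriction to $\caU$ gives a map $\caF\rightarrow\caQ$. Its kernel $\caT$ is the coherent sheaf of sections supported on $\caZ$.

\begin{lemma}\label{image}
The image of $\caF\rightarrow\caQ$ is $\caV$. In particular $\caV=\caF/\caT$ is coherent.
\end{lemma}
\begin{proof}
Fix $x\in\caZ$, put $b=\Pi(x)$ and choose $h$ as in (F4). We first work over a finite dimensional algebra $A$. The ring $R=\caO_{\caC_A,x}$ is finite and free over $A\{h\}$, and is \'etale over it where $h\neq0$. The stalk of the relative dualizing sheaf is
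\[
\omega_A=\Hom_{A\{h\}}(R,A\{h\}\,dh),
\]
with a form $\eta$ corresponding to the map $g\mapsto\Tr(g\eta)$. For any holomorphic form $\eta$ on the punctured germ, the coefficient of $h^{-k-1}dh$ in the Laurent series $\Tr(g\eta)$ is $\res_x(h^kg\eta)$. Hence
\begin{equation}\label{Ros}
\eta\in\omega_A\quad\mbox{if and only if}\quad\res_x(g\eta)=0\ \mbox{ for all }g\in R.
\end{equation}
The contraction of a derivation with an element of $F_A=\Omega_{R/A}\otimes\omega_A$ lies in $\omega_A$. So the image of $\caF$ is contained in $\caV$.

Conversely let $\phi\in\caV_x$. We claim that its pullback $\phi_A$ comes from $F_A$. Suppose first that $A$ is Gorenstein. Then $\omega_A$ is the canonical module of the one dimensional Cohen--Macaulay ring $R$. Thus $\End(\omega_A)=R$, and $\Hom(\,\cdot\,,\omega_A)$ is a duality on maximal Cohen--Macaulay modules \cite[Section 3.3]{BH}. The quotient $\bar F_A$ of $F_A$ by its largest submodule of finite length is such a module, and
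\[
\Hom(\bar F_A,\omega_A)=\Hom(F_A,\omega_A)=\Hom(\Omega_{R/A},R)=\Der_A(R).
\]
Since $\Der_A(R)$ is an $R$-module, (\ref{Ros}) shows that $v\mapsto v\phi_A$ maps $\Der_A(R)$ to $\omega_A$. By duality there is $\sigma\in F_A$ with $v\sigma=v\phi_A$ for all $v$. The derivations generate the relative tangent bundle of the punctured germ, so $\sigma$ maps to $\phi_A$. For general $A$, the trivial extension $A'=A\oplus\Hom_{\CC}(A,\CC)$ is Gorenstein and the identity of $A$ factors as $A\rightarrow A'\rightarrow A$. The claim for $A'$ gives the claim for $A$.

It remains to pass to a neighborhood of $x$. Let $\fm$ be the maximal ideal of $\caO_{\caB,b}$. Choose near $x$ a map $\alpha:\caF\rightarrow\caO_{\caC}^N$ whose components generate $\sHom(\caF,\caO_{\caC})$. It is injective on $\caU$, where $\caF$ is invertible. The map $(\Pi,h)$ makes a neighborhood of $x$ finite and free over the product of a neighborhood of $b$ and a disc. In a basis, the coordinates of $\alpha(\phi)$ are Laurent series in $h$, convergent for $h\ne0$, with coefficients holomorphic on a fixed neighborhood of $b$. By the claim for $A=\caO_{\caB,b}/\fm^k$, the coefficients of negative powers lie in $\fm^k$ for all $k$, so their germs at $b$ vanish. An increasing sequence of coherent ideal sheaves is locally stationary, so these coefficients vanish on a common neighborhood of $b$. Thus $\alpha(\phi)$ agrees, where $h\neq0$, with a germ $g\in\caO_{\caC,x}^N$. By the claim again,
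\[
g\in\alpha(\caF_x)+\fm^k\caO_{\caC,x}^N\quad\mbox{for all }k .
\]
Krull's intersection theorem gives $g=\alpha(\sigma)$ with $\sigma\in\caF_x$. Then $\phi=\sigma$ where $h\ne0$. Since $h$ is a nonzerodivisor near $x$, the equality holds on $\caU$ near $x$.
\end{proof}

For a family of plane curve germs $G(z,w,s)=0$ the lemma gives
\[
\caV=(G_z,G_w)\Big(\frac{dz}{G_w}\Big)^2 .
\]
For $zw=f(s)$, with $f$ vanishing to any order, this is $(z,w)\,\omega^2$. When $f$ is a coordinate on a smooth base it is the sheaf of \cite{Wol}.

\section{Cotangents to reduced curve moduli.}\label{cot}

We next give the duality argument. Some care is needed, since $\omega$ need not be invertible and $\caF$ need not be flat.

\begin{lemma}\label{duality}
For every family, $R^1\Pi_*\caF=0$ and there is an isomorphism $\kappa:\Pi_*\caF\rightarrow\OM$ compatible with base change.
\end{lemma}
\begin{proof}
Write $\Omega=\Omega_{\caC/\caB}(\Sigma)$. Locally the family is the pullback of a Kuranishi family $\caC'\rightarrow\caB'$ by a map $f$. Pulling back the cotangent sequence of $\caC'\rightarrow\caB'$, with logarithmic poles along the sections, gives
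\begin{equation}\label{cotseq}
0\longrightarrow\Pi^*\OM\longrightarrow\caE\longrightarrow\Omega\longrightarrow0 .
\end{equation}
The sequence is right exact, and is locally split exact on $\caU$. By (F4) it is exact, and remains so after tensoring with $\omega$ and after base change. Define $\kappa$ as the connecting map followed by the trace,
\[
\Pi_*\caF\longrightarrow R^1\Pi_*(\omega\otimes\Pi^*\OM)=R^1\Pi_*\omega\otimes\OM\longrightarrow\OM .
\]
The definition is independent of the chart and compatible with base change. By Grauert's comparison theorem \cite[Chapter III]{BS}, the completed stalks of the direct images are the inverse limits of the cohomology groups on the thickened fibers. So it is enough to treat $\caB=\Spec A$ with $A$ local and finite dimensional.

Now $\caC$ is a projective Cohen--Macaulay curve. Its absolute dualizing sheaf is $\omega\otimes_AM$, where $M=\Hom_{\CC}(A,\CC)$. For every finite $A$-module $M'$ the natural map
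\[
\caO_{\caC}\otimes_AM'\longrightarrow R\sHom(\omega,\omega\otimes_AM')
\]
is an isomorphism. Indeed, flatness and induction on length reduce this to $M'=\CC$, where it is the defining property of the dualizing sheaf of the closed fiber. Serre duality gives, for $i=0,1$,
\begin{equation}\label{Serre}
\Ext^i(\Omega,\caO_{\caC}\otimes M)=\Ext^i(\Omega\otimes^L\omega,\,\omega\otimes M)=H^{1-i}(\caC,\caF)^{\vee}.
\end{equation}
In the last step the higher Tor sheaves of $\Omega$ and $\omega$ do not contribute, because they have finite support. For $i=0$ the left side vanishes, by induction on length and the absence of vector fields on the pointed closed fiber. So $H^1(\caC,\caF)=0$.

For $i=1$, (\ref{Serre}) identifies the transpose of $\kappa$ with the map
\[
\Hom_A(\OM,M)\longrightarrow\Ext^1(\Omega,\caO_{\caC}\otimes M)
\]
given by pushing out (\ref{cotseq}). The source parameterizes the extensions of $f$ to $\Spec(A\oplus M)$, where $M^2=0$. The extensions of the pointed family over $A\oplus M$ are classified by $\Ext^1(L,\caO_{\caC}\otimes M)$, for $L$ the relative cotangent complex with logarithmic poles along $\Sigma$ \cite{Ill}. We have $H^0(L)=\Omega$, and $H^{-1}(L)$ is supported on $\caZ$. By (F4) there is no nonzero map from $H^{-1}(L)$ to $\caO_{\caC}\otimes M$, so $L$ may be replaced by $\Omega$. The transpose of $\kappa$ is thus the Kodaira--Spencer map, which sends an extension of $f$ to the pullback of the Kuranishi family. It is bijective, since that family is universal and the fibers have no infinitesimal automorphisms.
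\end{proof}

Let $\Phi:\OM\rightarrow\Pi_*\caV$ be $\kappa^{-1}$ followed by $\Pi_*\caF\rightarrow\Pi_*\caV$. A Beltrami differential $\nu$ on $\caC_b$, supported away from the singular and marked points, defines a moduli tangent $[\nu]$. For such a class the pairing (\ref{Serre}) is the cup product followed by the trace, and the trace is a universal constant times integration. We absorb the constant into $\Phi$. Then for every local section $\alpha$ of $\OM$,
\begin{equation}\label{pair}
\big([\nu],\alpha\big)\,=\,\int_{\caC_b}\nu\,\Phi(\alpha).
\end{equation}
So $\Phi$ extends the classical representation of cotangents by quadratic differentials. Write $\tau(\caC_b)$ for the sum of the Tjurina numbers of the singular points of $\caC_b$.

\begin{thrm}\label{main}
For every family, $R^1\Pi_*\caV=0$ and the sequence
\[
0\longrightarrow\caK\longrightarrow\OM\stackrel{\Phi}{\longrightarrow}\Pi_*\caV\longrightarrow0
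\]
is exact, where $\caK\simeq\Pi_*\caT$ is supported on $\caD$. The map $\Phi$ commutes with pullback of sections under base change. If $\caB$ is reduced, then $\caK$ contains the torsion of $\OM$, and on a dense open set $\caK$ is locally free of rank $\tau(\caC_b)$. In this case $\Phi$ is an isomorphism if and only if $\OM$ is torsion free and $\tau(\caC_b)=0$ on a dense open set.
\end{thrm}
\begin{proof}
By Lemma \ref{image} we have an exact sequence $0\rightarrow\caT\rightarrow\caF\rightarrow\caV\rightarrow0$. The support of $\caT$ is finite over $\caB$, so its higher direct images vanish. The first two statements follow from Lemma \ref{duality}.

Let $\caB$ be reduced. Since $\caU$ is smooth over $\caB$, the sheaf $\Pi_*\caV\subset\Pi_*\caQ$ is torsion free. So $\caK$ contains the torsion of $\OM$.

The rank is a local question on $\caB$. Choose functions $h$ as in (F4) near the singular points of one fiber. Each $h$ is a nonzerodivisor on $\caV$, and $\caV/h\caV$ has support finite over $\caB$. On a dense open set, the direct images of $\caT$ and of the sheaves $\caV/h\caV$ are locally free. Let $b$ be in this set and let $x$ be a singular point of $\caC_b$. Take tensor products and Tor over $\caO_{\caB,b}$. Since $\Tor_1(\caV_x/h\caV_x,\CC)=0$, multiplication by $h$ is injective on $\caV_x\otimes\CC$ and surjective on $\Tor_1(\caV_x,\CC)$. The latter module vanishes by Nakayama's lemma. Therefore $\caT_x\otimes\CC$ is the torsion submodule of $\caF_x\otimes\CC=\Omega_R\otimes\omega_R$, where $R=\caO_{\caC_b,x}$. By local duality this torsion is dual to
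\[
\Ext^1_R(\Omega_R\otimes\omega_R,\omega_R)=\Ext^1_R(\Omega_R\otimes^L\omega_R,\omega_R)=\Ext^1_R(\Omega_R,R)=T^1 .
\]
The first equality holds because $\Tor_1^R(\Omega_R,\omega_R)$ has finite length and $\omega_R$ is torsion free. So $\caK$ has rank $\tau(\caC_b)$ at $b$. The last statement follows, since a subsheaf of a torsion free sheaf is zero exactly when it is generically zero.
\end{proof}

A singularity with $T^1=0$ is called rigid. It is conjectured that a rigid reduced curve germ is smooth; see \cite{Gsurv}. We do not use or settle the conjecture. If it holds, the condition $\tau(\caC_b)=0$ says that $\caC_b$ is smooth.

\begin{corollary}\label{maincor}
Suppose that $\caB$ is reduced and that the smooth fibers are dense. Then $\Pi_*\caV$ is $\OM$ modulo torsion. If $\caB$ is a union of smoothing components of a Kuranishi space, then $\Pi_*\caV$ is also $\Omega_{\caB}$ modulo torsion. If all singularities of fibers are unobstructed, then $\Pi_*\caV\simeq\OM$ is locally free of rank $3g-3+n$, for $g$ the arithmetic genus.
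\end{corollary}
\begin{proof}
The sheaf $\caK$ has nowhere dense support, so it equals the torsion of $\OM$. For a union of smoothing components, $\OM\rightarrow\Omega_{\caB}$ is surjective and is an isomorphism off $\caD$. For unobstructed singularities the Kuranishi spaces are smooth by (F2), so $\OM$ is locally free and has no torsion.
\end{proof}

Nodes are unobstructed, so the corollary contains the main theorem of \cite{Wol}. When $\caB$ is a point, Theorem \ref{main} says that the cotangents at a curve $C$ which are represented by the zero differential on $C$ form a space of dimension $\tau(C)$. For nodal curves this is Wolpert's observation that a cotangent is not determined by restriction to a single fiber.

\section{The log-cotangent sheaf.}\label{logsec}

\begin{defn}
A regular family is a Kuranishi family whose base is a connected manifold and whose general fiber is smooth.
\end{defn}

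In this section the family is regular and $m=\dim\caB$. The space $\caC$ is Cohen--Macaulay and $\caZ$ has codimension at least two, so $\caC$ is normal. It follows that $\caQ$ is coherent; it is the reflexive hull of $\omega\otimes\omega(\Sigma)$. Define the residue sheaf $\caR=\caQ/\caV$. By Theorem \ref{main} and Corollary \ref{maincor}, the direct image of the vanishing residue sequence is the exact sequence
\begin{equation}\label{resseq}
0\longrightarrow\Omega_{\caB}\longrightarrow\Pi_*\caQ\longrightarrow\Pi_*\caR\longrightarrow0 .
\end{equation}
We use it to regard $\Pi_*\caQ$ as a sheaf of meromorphic $1$-forms on $\caB$ with poles on $\caD$.

\begin{lemma}\label{flat}
Let $\caG$ be coherent on $\caC$ and locally free on $\caU$, with $R^1\Pi_*\caG=0$. For $b\in\caB$ the following are equivalent: $\Pi_*\caG$ is free at $b$; $\caG$ is flat over $\caB$ along $\caC_b$; $\depth\caG_x\ge m$ at each singular point $x$ of $\caC_b$.
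\end{lemma}
\begin{proof}
Consider the Koszul complex of $\caG$ with respect to coordinates on $\caB$ centered at $b$. Its terms have no higher direct images, so its derived direct image is the Koszul complex of $\Pi_*\caG$. Its homology sheaves of positive degree are supported on the finite set $\caZ\cap\caC_b$. The hypercohomology spectral sequence gives
\[
\Tor_1^{\caO_{\caB,b}}\big((\Pi_*\caG)_b,\CC\big)=\bigoplus_{x\in\caZ\cap\caC_b}\Tor_1^{\caO_{\caB,b}}(\caG_x,\CC).
\]
The first equivalence is now the local criterion for flatness. If $\caG_x$ is flat, the coordinates are a regular sequence on it and its depth is at least $m$. Conversely, a complex of length $m$, with terms of depth at least $m$ and higher homology of finite length, has no higher homology by the acyclicity lemma \cite[Section 1.4]{BH}.
\end{proof}

\begin{lemma}\label{pure}
Let $x\in\caZ$ and let $\fm$ be the maximal ideal of $\Pi(x)$. Then $\dim\caR_x/\fm\caR_x\ge1$, with equality only at a node. No nonzero local section of $\caR$ has support of dimension at most $m-2$. In particular $\caZ$ and $\caD$ are empty or of pure dimension $m-1$.
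\end{lemma}
\begin{proof}
Let $Q_0$ and $V_0$ be the restrictions of $\caQ_x$ and $\caV_x$ to the punctured fiber. Then $\caR_x/\fm\caR_x$ maps onto $Q_0/V_0$. Let $\omega_0$ be the dualizing module of the fiber at $x$, and $\tilde\Omega\subset\omega_0$ the module of holomorphic forms on the normalization. The dimension of $\omega_0/\tilde\Omega$ is the invariant $\delta\ge1$ of the singularity. A general $\eta\in\omega_0$ has the largest possible pole order on every branch. By Lemma \ref{image}, $V_0$ is spanned by products of K\"ahler differentials with elements of $\omega_0$. Hence
\[
V_0\ \subset\ \eta\,\tilde\Omega\ \subset\ \eta\,\omega_0\ \subset\ Q_0 ,
\]
and $\dim Q_0/V_0\ge\delta$. The singularities with $\delta=1$ are the node and the cusp. For the cusp $V_0$ does not contain $\eta\,du$, for $u$ a uniformizer, so the first inclusion is strict. The first statement follows.

Since $\Pi_*\caV=\Omega_{\caB}$ is locally free and $R^1\Pi_*\caV=0$, Lemma \ref{flat} shows that $\caV$ has depth at least $m$ everywhere. By Scheja's theorem \cite[Chapter II]{BS}, its sections extend across analytic sets of dimension at most $m-2$. So a section of $\caQ$ which lies in $\caV$ off such a set lies in $\caV$. This is the second statement. The third follows because the support of $\caR$ is $\caZ$.
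\end{proof}

Give $\caD$ its reduced structure. Saito's sheaf $\Olog$ consists of the meromorphic forms $\alpha$ for which $\alpha$ and $d\alpha$ have at most simple poles on $\caD$. Membership can be tested off any analytic set of codimension two.

\begin{thrm}\label{logthm}
For a regular family $\Olog\subset\Pi_*\caQ$. The following are equivalent.
\begin{enumerate}
\item[(i)] The nodes are dense in $\caZ$.
\item[(ii)] A local section of $\caQ$ with zero residue at every node in its domain is a section of $\caV$.
\item[(iii)] $\Olog=\Pi_*\caQ$; that is, (\ref{resseq}) is the logarithmic residue sequence of $\caD$.
\end{enumerate}
\end{thrm}
\begin{proof}
Near a smooth point of $\caD$, let $t$ be a coordinate with $\caD=\{t=0\}$. A Beltrami differential supported away from the singular and marked points of a singular fiber deforms the fiber through singular curves. Its class is therefore tangent to $\caD$. By (\ref{pair}), $\Phi(dt)$ vanishes on $\caU\cap\Pi^{-1}(\caD)$, so $\Phi(dt)/t$ is a section of $\caQ$. This proves the inclusion off the singular set of $\caD$. Hartogs' theorem on the manifold $\caU$ gives it everywhere.

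By (F2), near a node the family is $zw=t$ with $t$ a coordinate on $\caB$, and distinct nodes of a fiber give independent coordinates. There $\caQ=\omega^2$ and $\caV=(z,w)\omega^2$. The points of $\caZ$ which are not nodes form an analytic set.

Assume (i). That set then has dimension at most $m-2$, and (ii) follows from Lemma \ref{pure}. Also, the fiber over a general point of each component of $\caD$ has a single singular point, a node. Near such a point $\Pi_*\caR\simeq\caO_{\caD}$. Its subsheaf $\Olog/\Omega_{\caB}$ has rank one on $\caD$, so the two agree generically along $\caD$. Thus $\Pi_*\caQ=\Olog$ off a set of codimension two, and (iii) follows.

Assume (ii). On an open subset of $\caZ$ without nodes we have $\caR=0$, so the subset is empty by Lemma \ref{pure}. This is (i).

Assume (iii). At a smooth point $b$ of $\caD$ we have $\bigoplus_x\caR_x=(\Pi_*\caR)_b\simeq\caO_{\caD,b}$. By Lemma \ref{pure}, $\caC_b$ has one singular point and it is a node. Since $\caZ$ is of pure dimension $m-1$ and finite over $\caD$, (i) follows.
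\end{proof}

\section{Linkage and local freeness.}\label{link}

Cohen--Macaulay ideals $I,J$ of height $c$ in a regular local ring are {\em linked} by an ideal $\fa\subset I\cap J$, generated by a regular sequence of length $c$, if $J=\fa:I$ and $I=\fa:J$. The link is {\em geometric} if $I$ and $J$ have no common minimal prime. An ideal is {\em licci}, or in the linkage class of a complete intersection, if a finite chain of links joins it to a complete intersection. A germ is licci if it is defined by a licci ideal.

We use that links deform \cite{PS,Buc,HU}. Let $I_0,J_0\subset\CC\{x_1,\dots,x_N\}$ be linked by $\fa_0$, let $S$ be a local analytic algebra and put $P=S\{x_1,\dots,x_N\}$.
\begin{enumerate}
\item[(L)] Let $I\subset P$ be a flat deformation of $I_0$, and let $\fa\subset I$ be generated by lifts of the $c$ generators of $\fa_0$. Then $J=\fa:I$ is a flat deformation of $J_0$, its formation commutes with base change, and $I=\fa:J$. The module $J/\fa$ is isomorphic to the relative dualizing module of $P/I$.
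\end{enumerate}
In particular a flat deformation of a licci ideal over a smooth base is licci.

\begin{defn}
A one dimensional Cohen--Macaulay germ is good if it is unobstructed and has a deformation over a smooth base whose total space is nonsingular in codimension two.
\end{defn}

The first statement of the next lemma is due to Buchweitz \cite{Buc} for unobstructedness, and to Peskine--Szpiro and Huneke--Ulrich \cite{PS,HU} for the singular locus. We recall the arguments.

\begin{lemma}\label{good}
A germ linked to a good germ is good. In particular licci curve germs are good. If all singular points of a pointed curve are good, then its Kuranishi family, over a small base, is regular and its nodes are dense in $\caZ$.
\end{lemma}
\begin{proof}
Let $I_0$ be good and linked to $J_0$. Let $A'\rightarrow A$ be a surjection of finite dimensional local algebras and $J_A$ a deformation of $J_0$ over $A$. Choose $\fa_A\subset J_A$ as in (L) and put $I_A=\fa_A:J_A$. Lift $I_A$ to a deformation $I_{A'}$, and lift the generators of $\fa_A$ to elements of $I_{A'}$, generating $\fa_{A'}$. By (L), $\fa_{A'}:I_{A'}$ lifts $J_A$. So $J_0$ is unobstructed.

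Let $I=(g_1,\dots,g_{\mu})$ define a deformation $X$ of $I_0$ over a smooth base, with $X$ nonsingular in codimension two. Let $a_1,\dots,a_c\in I$ lift the generators of $\fa_0$. Add parameters $y_{ik}$ to the base and link $\tilde X=X\times\CC^{c\mu}$ by the functions $a_i+\sum_ky_{ik}g_k$. The link $X'$ is a deformation of $J_0$ of the same dimension as $\tilde X$. Off $\tilde X$ some $g_k$ is nonzero and the equations can be solved for the $y_{ik}$, so $X'$ is smooth there. Near a smooth point of $\tilde X$ write $I=(u_1,\dots,u_c)$. The linking functions are the entries of $Wu$, for a $c\times c$ matrix $W$ whose entries, together with the $u_i$, are part of a coordinate system. The link is defined by $Wu=0$, $\det W=0$. It is smooth where $W$ has corank one, as one sees by reducing $W$ to diagonal form. The points of $\tilde X$ where the corank is at least two have codimension four. Hence $X'$ is nonsingular in codimension two, and $J_0$ is good. A complete intersection is unobstructed and has a deformation with smooth total space, so licci germs are good.

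Now let $X\rightarrow S$ be the semiuniversal deformation of a good reduced germ, and let $Y\subset S$ be the image of $\Sing X$. Let $g:S'\rightarrow S$ induce a deformation $X'\rightarrow S'$ with $S'$ smooth and $X'$ nonsingular in codimension two. Since $X'$ is cut out of $X\times S'$ by a regular sequence, a point of $X'$ over a singular point of $X$ is singular. So $g^{-1}(Y)$ has codimension at least two. A hypersurface through the base point of $S$ has preimage of codimension at most one. So $Y$ has codimension at least two.

By (F2), the Kuranishi family in the last statement has smooth base, and its total space is smooth off the preimage of a set of codimension two in the base. By Sard's theorem the family is regular. Where the total space is smooth the fibers are local complete intersections. In a versal deformation of a complete intersection curve the nodes are dense in the critical set \cite[Chapters 4 and 6]{Loo}. By (F2) and the purity in Lemma \ref{pure}, the nodes are dense in $\caZ$.
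\end{proof}

For a reduced Cohen--Macaulay ring with canonical module $\omega$, write $\omega^2$ for $\omega\otimes\omega$ modulo torsion. The following relation between $\omega^2$ and the conormal module of a link belongs to the linkage theory of Buchweitz and Ulrich \cite{BU}. We include a proof.

\begin{lemma}\label{square}
Let $(P,\fm)$ be a regular local analytic algebra and let $P/I$ be reduced and Cohen--Macaulay of dimension $d\geq1$, with canonical module $\omega$. If $J$ is a geometric link of $I$, then
\[
H^{i+1}_{\fm}(\omega^2)\simeq H^i_{\fm}(J/J^2)\quad\mbox{for }0\le i\le d-2 .
\]
If $I$ is licci, then $\omega^2$ is Cohen--Macaulay.
\end{lemma}
\begin{proof}
Let $\fa$ be the linking ideal. The modules $J/\fa\simeq\omega$ and $\fa/\fa J\simeq(P/J)^c$ are Cohen--Macaulay of dimension $d$. Hence so is $J/\fa J$. Multiplication maps $J/\fa\otimes J/\fa$ onto $J^2/\fa J$. It is an isomorphism at the minimal primes of $I$, where $J$ is the unit ideal. The target is a $P/I$-module contained in $J/\fa J$, so it is torsion free. Thus $\omega^2\simeq J^2/\fa J$, and the first statement follows from the exact sequence
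\[
0\longrightarrow J^2/\fa J\longrightarrow J/\fa J\longrightarrow J/J^2\longrightarrow0 .
\]

Let $I$ be licci and not a complete intersection. Choosing $\fa$ to generate $I$ at its minimal primes gives a geometric link $J$, which is licci. By Huneke's theorem \cite[Theorem 1.14]{Hun}, the first Koszul homology $H_1$ of a set of $\mu$ generators of a licci ideal $J$ is zero or a maximal Cohen--Macaulay $P/J$-module. In the exact sequence
\[
H_1\longrightarrow(P/J)^{\mu}\longrightarrow J/J^2\longrightarrow0
\]
the first map is injective at the minimal primes of $J$, where $J=\fa$. So it is injective, and $\depth J/J^2\ge d-1$. The first statement now gives $\depth\omega^2=d$.
\end{proof}

\begin{thrm}\label{free}
For a regular family, $\Pi_*\caQ$ is free at $b$ if and only if $\depth\caQ_x\ge\dim\caB$ at each singular point $x$ of $\caC_b$. At a point where the fiber is Gorenstein or licci, $\caQ_x$ is a maximal Cohen--Macaulay quotient of $\omega_x\otimes\omega_x$ and the condition holds.
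\end{thrm}
\begin{proof}
We have $R^1\Pi_*\caQ=0$, since $R^1\Pi_*\caV=0$ and $\caR$ has support finite over $\caB$. Lemma \ref{flat} gives the criterion. At a Gorenstein point $\omega_x$ is free and $\caQ_x\simeq\omega_x\otimes\omega_x$. At a licci point the ring $\caO_{\caC,x}$ is licci by (L). By Lemma \ref{square}, $\omega_x^2$ is Cohen--Macaulay, so it equals its reflexive hull $\caQ_x$.
\end{proof}

\begin{corollary}\label{liccifree}
For the Kuranishi family of a pointed curve with licci singularities, $\Pi_*\caV=\Omega_{\caB}$ and $\Pi_*\caQ=\Olog$, and both sheaves are locally free near the base point. The reduced discriminant in the semiuniversal deformation of a reduced licci curve singularity is a free divisor.
\end{corollary}
\begin{proof}
The first statement combines Lemma \ref{good}, Corollary \ref{maincor} and Theorems \ref{logthm} and \ref{free}. For the second, realize the singularity as the only singular point of a pointed curve. By (F2), the germ of $\caD$ is the product of the discriminant and a manifold. Such a product is free exactly when the discriminant is.
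\end{proof}

Cohen--Macaulay ideals of height two and Gorenstein ideals of height three are licci. These are the two cases in \cite{vS}.

\section{Applications.}\label{appl}

We show that each of the criteria in Theorems \ref{main}, \ref{logthm} and \ref{free} can fail. All the examples come from one construction.

\subsection{Cones associated to points in the plane.}

Let $r\ge10$ and let $q_1,\dots,q_r\in\CC^3$ represent a set $\Gamma\subset\PP^2$, with no three points collinear and not contained in a conic. Give $E=\CC^r$ coordinatewise multiplication, with unit $\mathbf 1$ and standard basis $e_i$. Define $\rho:E\rightarrow\CC^3$ by $\rho(e_i)=q_i$, and put $V=\ker\rho$ and
\[
R_{\Gamma}\,=\,\CC\mathbf 1\oplus Vt\oplus Et^2\oplus Et^3\oplus\cdots\ \subset\ E[t].
\]
The coordinate functionals on $V$ give $r$ points in $\PP^{r-4}$, the Gale transform of $\Gamma$ \cite{EP}. Any $r-3$ of them are independent; this is equivalent to the independence of any three $q_i$. By Green--Lazarsfeld \cite[Theorem 1]{GL}, a spanning set of at most $2N-1$ points in linearly general position in $\PP^N$ imposes independent conditions on quadrics, its ideal is generated by quadrics, and the relations among these are generated by linear relations. The theorem applies with $N=r-4$. In particular $R_{\Gamma}$ is the coordinate ring of a cone of $r$ lines in $\CC^{r-3}$.

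The link between these cones and plane quartics is due to Stevens \cite{St89}, and the description of $T^1$ used below is taken from \cite{Gre,St25}. We need a bound that holds for every such $\Gamma$, and give a direct proof. Let $k$ be the dimension of the space of quartic forms vanishing on $\Gamma$.

\begin{lemma}\label{cones}
The graded space $T^1$ of $R_{\Gamma}$ is $T^1_0\oplus T^1_{-1}$, with $\dim T^1_0=2r-8$ and $\dim T^1_{-1}\le k$. The family obtained by varying $V$ in the Grassmannian has Kodaira--Spencer image $T^1_0$. If $\Gamma$ lies on a smooth quartic, then $R_{\Gamma}$ is smoothable. If $R_{\Gamma}$ is smoothable and $k=15-r$, then its semiuniversal base is smooth of dimension $r+7$.
\end{lemma}
\begin{proof}
Write $R=R_{\Gamma}$ and $K=E[t,t^{-1}]$. We begin with two observations on $a\in E$. If $aV\subset V$, then $a$ acts on $E/V=\CC^3$ with every $q_i$ as an eigenvector, so $a$ is a scalar. If $aV\subset\CC\mathbf 1$, then $a=0$, since any four indices are the exact support of a vector in $V$.

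\smallskip\noindent{\em Degrees at most $-2$.} The space $T^1$ is a quotient of $\Hom(I,R)$, for $I$ the ideal of the cone. As $I$ is generated by quadrics, there are no homomorphisms of degree less than $-2$. A homomorphism of degree $-2$ assigns constants $c_i$ to a basis $G_i$ of the quadrics. A linear relation $\sum l_iG_i=0$ gives $\sum l_ic_i=0$ in $R_1$, hence in the polynomial ring. The same then holds for all relations. The Koszul relations give $G_ic_j=G_jc_i$, so all $c_i$ vanish.

\smallskip\noindent{\em Degrees at least $0$.} The ring $K$ is a smooth localization of $R$. So $T^1=\Ext^1(\Omega_R,R)$ is the cokernel of $\Der(R,K)\rightarrow\Der(R,K/R)$, and $\Der(R,K)_{\ell}=E\,t^{\ell+1}\partial/\partial t$. A derivation is determined by its values on $Vt$, and $K/R$ vanishes in degrees at least two. Hence $T^1_{\ell}=0$ for $\ell\ge1$, and $T^1_0$ is the quotient of $\Hom(V,E/V)$ by the image of $E$. By the first observation its dimension is $3(r-3)-(r-1)=2r-8$. The space $\Hom(V,E/V)$ is the tangent space of the Grassmannian, and the quotient map is the Kodaira--Spencer map.

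\smallskip\noindent{\em Degree $-1$.} A derivation $R\rightarrow K/R$ of degree $-1$ gives maps $d_1:V\rightarrow E/\CC\mathbf 1$ and $d_2:E\rightarrow E/V=\CC^3$ with
\[
d_2(vv')=\rho(v\,d_1v'+v'\,d_1v)\quad\mbox{for }v,v'\in V .
\]
Let $\caA\subset\End(E)$ be the space of matrices whose restriction to $V$ lifts such a $d_1$. The map $\caA\rightarrow T^1_{-1}$ is surjective. Its kernel contains the diagonal matrices and the $(4r-3)$-dimensional space of matrices sending $V$ into $\CC\mathbf 1$. By the second observation these two spaces meet in zero. So
\begin{equation}\label{count1}
\dim T^1_{-1}\le\dim\caA-(5r-3).
\end{equation}

For $A\in\caA$, the symmetric $\CC^3$-valued form
\[
\beta(v,v')=\rho(v\,Av'+v'Av)-d_2(vv')
\]
on $E$ vanishes on $V\times V$. So $\beta(v,v')=U(v)\rho(v')+U(v')\rho(v)$ for some linear map $U:E\rightarrow\End(\CC^3)$. With $U_i=U(e_i)$, this gives
\begin{equation}\label{AU}
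A_{ij}q_i+A_{ji}q_j=U_iq_j+U_jq_i\quad\mbox{for }i\ne j .
\end{equation}
Let $\caW$ be the space of all tuples $(U_i)$ such that $U_iq_j+U_jq_i$ is in the span of $q_i,q_j$ for $i\neq j$. Equation (\ref{AU}) defines a linear map from $\caW$ to the matrices with zero diagonal. Its image contains the off-diagonal part of each $A\in\caA$. Its kernel contains the nine dimensional space of tuples $U_i=\lambda(q_i\wedge\cdot\,)$, for $\lambda\in\Hom(\bigwedge^2\CC^3,\CC^3)$. So
\begin{equation}\label{count2}
\dim\caA\le r+\dim\caW-9 .
\end{equation}

To $U_j$ associate the quadratic form $Q_j(x)=\det(x,q_j,U_jx)$. Taking $q_j$ as a basis vector, one sees that every quadratic form vanishing at $q_j$ arises. So $U_j\mapsto Q_j$ has a kernel of dimension $9-5=4$. The condition defining $\caW$ is $Q_j(q_i)=Q_i(q_j)$. Since $\Gamma$ is not on a conic, evaluation embeds the six dimensional space $S$ of quadratic forms in $E$. The matrix $(Q_j(q_i))$ thus determines the $Q_j$. It is symmetric with columns in $S$, so it lies in $\Sym^2S$. Its diagonal is zero, and the diagonal is the evaluation on $\Gamma$ of its image under the multiplication map from $\Sym^2S$ onto the quartic forms. That map has a kernel of dimension $21-15=6$. Hence $\dim\caW\le4r+6+k$. With (\ref{count1}) and (\ref{count2}) this gives $\dim T^1_{-1}\le k$.

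\smallskip\noindent{\em Smoothing.} Let $\Gamma$ lie on a smooth quartic $G$, and regard it as a divisor. We use Pinkham's construction \cite{Pin}. Let $s$ be the section $1$ in degree one of the ring $\bigoplus_{\ell\ge0}H^0(G,\caO(\ell\Gamma))$. The quotient by $s$ has in degree $\ell$ the image of $H^0(G,\caO(\ell\Gamma))$ in $H^0(\caO_{\Gamma}(\ell\Gamma))\simeq E$. For $\ell\ge2$ the image is $E$, since $(\ell-1)\Gamma$ is nonspecial. For $\ell=1$ it is the annihilator of the holomorphic $1$-forms. As $G$ is canonically embedded, this annihilator is $V$ for a suitable trivialization of $\caO_{\Gamma}(\Gamma)$. So $s$ defines a flat deformation of $R$, and its other fibers are the smooth curve $G-\Gamma$.

\smallskip\noindent{\em The base.} By Deligne's formula \cite[Theorem 2.27]{Del}, every smoothing component of a reduced curve singularity has dimension $3\delta-m_1$. Here $\delta$ is the codimension of $R$ in its normalization $E[t]$, and $m_1$ is the codimension of $\Der(R)$ in $\Der(E[t])$. We have $\delta=(r-1)+3$. By the two observations, the degrees $-1$ and $0$ contribute $r$ and $r-1$ to $m_1$; higher degrees contribute nothing. So a smoothing component has dimension $r+7$. If $k=15-r$, then $\dim T^1\le r+7$. A germ which has a component of dimension at least its embedding dimension is smooth.
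\end{proof}

\subsection{Fifteen lines and fourteen lines.}

In each example we take the Kuranishi family of a pointed curve whose only singular point is $R_{\Gamma}$.

Let $\Gamma$ be fifteen general points. Then $k=0$ and $T^1=T^1_0$ has dimension $22$. The family over the Grassmannian has smooth base and surjective Kodaira--Spencer map, so it is versal. The singularity is therefore unobstructed, and every nearby fiber has Tjurina number $22$. This is one of the nonsmoothable curves of Pinkham and Greuel. By Theorem \ref{main}, the base $\caB$ is smooth but $\Phi$ has a kernel of rank $22$.

Let $\Gamma$ instead be fifteen general points of a smooth quartic. The singularity is smoothable, and it deforms to those of the previous paragraph. The support of $\caK$ is closed, so $\Phi$ is not injective at the base point. Thus smoothability and unobstructedness are both needed in order to identify $\Pi_*\caV$ with the cotangent sheaf of the Kuranishi space.

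Let $\Gamma$ be fourteen general points of a smooth quartic. They impose independent conditions on quartics, so $k=1$. By Lemma \ref{cones} the singularity is smoothable with smooth base of dimension $21$, and the Kuranishi family is regular. The map from the Grassmannian to this base has differential of rank $20$. Its image therefore contains a smooth hypersurface, over which every fiber has a point with fourteen branches. By (F2), the points of $\caZ$ which are not nodes form a set of dimension $m-1$, and so contain a component of $\caZ$. All three conditions of Theorem \ref{logthm} fail. In this example $\Pi_*\caV=\Omega_{\caB}$, but residues at nodes do not define $\caV$, and $\Pi_*\caQ$ is strictly larger than the log-cotangent sheaf.

\subsection{A discriminant that is not free.}

Let $Y\subset\CC^3\otimes\CC^4$ be the cone of tensors of rank at most one, that is, the cone over $\PP^2\times\PP^3$. It is Cohen--Macaulay of dimension $6$ and degree $10$, it is smooth off the origin, and its ideal $J$ is generated by quadrics. A general linear map $p:\CC^3\otimes\CC^4\rightarrow\CC^5$ restricts to a flat map $Y\rightarrow\CC^5$. The fiber $Y_0$ is the cone over ten points $q_i\otimes y_i$ in linearly general position in $\PP^6$.

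\begin{lemma}\label{segre}
The singularity $Y_0$ is good. For $\fm$ the ideal of the origin, $H^3_{\fm}(J/J^2)\ne0$.
\end{lemma}
\begin{proof}
The canonical module of $Y$ is $\bigoplus_{\ell}H^0(\PP^2\times\PP^3,\caO(\ell-3,\ell-4))$. Its lowest piece, in degree four, is the space of linear forms $l$ on $\CC^3$, and this piece generates the module off the origin. The canonical module of $Y_0$ is obtained by restricting and lowering degrees by five. So its piece of degree $-1$ is three dimensional, and consists of the forms equal to $c_i\,l(q_i)\,dt/t^2$ on the $i^{th}$ line, for fixed constants $c_i\ne0$. By (\ref{Ros}), the values $v_i$ at the ten points of a linear function on $Y_0$ satisfy $\sum v_ic_iq_i=0$. Comparing dimensions, the linear functions form the space $V$ associated to the vectors $c_iq_i$. Linear general position in $\PP^6$ implies that any three $q_i$ are independent.

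The set $\Gamma\subset\PP^2$ of the ten points $q_i$ is the locus where the $5\times4$ matrix $p(q\otimes\cdot\,)$ of linear forms in $q$ drops rank. By the Hilbert--Burch theorem, the five maximal minors minimally generate the saturated ideal of a scheme of length ten, which must be $\Gamma$. So $\Gamma$ is on no conic, $k=5$, and $Y_0$ is the cone with ring $R_{\Gamma}$. The family $Y\rightarrow\CC^5$ is a smoothing by Sard's theorem, and its total space has an isolated singularity. By Lemma \ref{cones}, $Y_0$ is unobstructed, and so it is good.

The local cohomology can be computed algebraically on $Y^*=Y-\{0\}$, where $H^3_{\fm}(J/J^2)=H^2(Y^*,J/J^2)$. We have the conormal sequence
\[
0\longrightarrow J/J^2\longrightarrow\caO_{Y^*}^{12}\longrightarrow\Omega_{Y^*}\longrightarrow0 ,
\]
and $H^1(Y^*,\caO)=0$ because $Y$ is Cohen--Macaulay. So $H^1(Y^*,\Omega_{Y^*})$ injects into $H^2(Y^*,J/J^2)$. On $\PP^2\times\PP^3$, the degree zero part of the direct image of $\Omega_{Y^*}$ is an extension of $\caO$ by $\Omega_{\PP^2\times\PP^3}$. Since $h^1(\Omega_{\PP^2\times\PP^3})=2$ and $h^0(\caO)=1$, the extension has nonzero first cohomology.
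\end{proof}

The ideal of $Y_0$ is generated by quadrics. Six general quadrics in this ideal meet transversally at the ten points, and by Bertini's theorem they meet transversally elsewhere. They cut out $64$ distinct points in $\PP^6$. Let $X_0\subset\CC^7$ be the cone over the $54$ residual points. It is geometrically linked to $Y_0$.

\begin{thrm}\label{notfree}
The singularity $X_0$ is smoothable, its semiuniversal base is smooth, and the general fiber over each component of its discriminant is nodal. The reduced discriminant is not a free divisor. For the Kuranishi family of a pointed curve whose only singular point is $X_0$, the sheaf $\Pi_*\caQ=\Olog$ is not free at the base point.
\end{thrm}
\begin{proof}
By Lemmas \ref{segre} and \ref{good}, $X_0$ is good, the Kuranishi family $\piCB$ is regular, and its nodes are dense. This gives the first statement, and Theorem \ref{logthm} gives $\Pi_*\caQ=\Olog$. As in Corollary \ref{liccifree}, it remains to show that this sheaf is not free at the base point. Suppose that it is. By Lemma \ref{flat}, $\caQ$ is then flat over $\caB$ near the central fiber.

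Lift the six quadrics to quadrics in $J$, and let $X$ be the link of $Y$ by the lifts. The complete intersection is flat over $\CC^5$ with reduced central fiber, so it is reduced and the link is geometric. By (L), $X\rightarrow\CC^5$ is a deformation of $X_0$. By (F2), its germ at the origin is the pullback of $\piCB$ by a map $(\CC^5,0)\rightarrow\caB$. Let $\caG$ be the pullback of $\caQ$ to $X$. It is flat over $\CC^5$, so it has depth at least five at the origin and
\[
H^4_{\fm}(\caG)=0 .
\]

We compare $\caG$ with $\omega_X^2$ through the natural map $\omega_X\otimes\omega_X\rightarrow\caG$. Consider a point of $X$ other than the origin. If it is not on $Y$, the fiber of $X$ is a complete intersection there. If it is on $Y$, then $Y$ is smooth there, the fiber of $Y$ is a complete intersection, and by (L) the fiber of $X$ is linked to it. In both cases the fiber is licci. By Theorem \ref{free}, at the corresponding point of $\caC$ the sheaf $\caQ$ is a maximal Cohen--Macaulay quotient of $\omega\otimes\omega$. It is thus flat with torsion free fibers, and its pullback $\caG$ is a torsion free rank one quotient of $\omega_X\otimes\omega_X$ at the given point. So $\omega_X^2\simeq\caG$ off the origin. We obtain an injection $\omega_X^2\rightarrow\caG/H^0_{\fm}(\caG)$ with cokernel of finite length. Together with Lemma \ref{square} for $d=6$, this gives
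\[
H^4_{\fm}(\caG)\simeq H^4_{\fm}(\omega_X^2)\simeq H^3_{\fm}(J/J^2).
\]
The last module is nonzero by Lemma \ref{segre}, a contradiction.
\end{proof}

We do not know whether the discriminant can fail to be free for a smoothable curve singularity that satisfies the stronger condition $T^2=0$.

\end{document}
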